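# A short proof, and a correction, of the strong-secrecy inner bound for multiple access channels with causal state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Oechtering, Skoglund and Luo gave an inner bound for the multiple access wiretap channel whose state is known causally to both senders. The bound is the convex hull of nine regions. We give a short proof using one block-Markov codebook and one entropy inequality, with no binning of the state and no key extraction. The theorem is false as printed, so it cannot be proved verbatim. We prove four of the nine regions unchanged and give counterexamples to the other five. We prove those five in a corrected form that contains the rates allowed by the original coding schemes. All nine follow from a single coding theorem.

## 1. Introduction

**Previous results.** Chia and El Gamal [3] showed how to use a causally known state as a source of secret key. Han and Sasaki proved strong secrecy for one sender [4]. They later simplified that proof [5] by reducing it to a theorem for one noncausally informed sender. For two senders and no eavesdropper, Lapidoth and Steinberg [6] showed that it helps to describe past states to the receiver. Lapidoth and Ni [7] recently found the capacity region, again without secrecy, when the receiver must also recover the state.

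For two senders and an eavesdropper, the best bound I know is Theorem 2 of Chen, Oechtering, Skoglund and Luo [1], which extends their conference paper [2]. I know of no other proof of it. All statements about [1] refer to its arXiv text.

Their proof uses two block-Markov schemes, one with Wyner–Ziv binning and one with Slepian–Wolf binning. It also needs two resolvability lemmas, a key-extraction lemma, a termination block, a recursive leakage analysis and Fourier–Motzkin elimination. The secrecy analysis of the second scheme is referred to [4].

**What is new.**

1. One coding theorem (Theorem 2) gives all the regions by choice of parameters.
2. Its proof rests on one entropy bound (Lemma 3), which handles state description, reliability and secrecy. The description of the previous block's state serves directly as the randomizing index of a wiretap code. The blocks are then combined by the chain rule.
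3. Five of the regions in [1] are shown to contain unachievable points, and are corrected (Theorem 1).

**Borrowed ideas.** Describing the state without binning comes from noisy network coding [8], which was applied to channels with state in [9, 10]. The likelihood encoder is from [11] and was used for wiretap channels in [12]. The Jensen step in Lemma 3 is the usual resolvability argument [13], which [1] also uses. Entropy formulas of the same "minimum" shape appear in [14]. Upgrading weak secrecy by an outer code follows Maurer and Wolf [15], and our outer code is an ordinary multiple access wiretap code, as in [16].

**Results used without proof.** We use basic information identities, the inequalities of Fano, Pinsker and Hoeffding, and two textbook facts.

- Two laws on a set $\mathcal X$ at total variation distance $\theta$ have entropies that differ by at most $1+\theta\log|\mathcal X|$. This is Fano's inequality for a maximal coupling.
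- The ordinary multiple access coding theorem [17, Ch. 4]. Take a memoryless channel with output $Y$ and one or two independent inputs $A_j$. Suppose the total rate of each nonempty set $\sigma$ of users is less than $I(A_\sigma;Y|A_{\sigma^c})$. Then the mean error probability of i.i.d. random codebooks tends to zero.

## 2. Statements

### 2.1 Model

Alphabets are finite and logarithms are binary. The states are i.i.d. with law $P_S$, and the channel $P_{YZ|X_1X_2S}$ is memoryless. The messages $M_1,M_2$ are independent and uniform, and we write $M=(M_1,M_2)$. At time $i$, sender $j$ chooses its input using $M_j$, the states $S_1,\dots,S_i$ and private randomness.

A rate pair is *achievable* if there are codes of those rates for which the error probability of decoding $M$ from $Y^n$ and the leakage $I(M;Z^n)$ both tend to zero. Let $\mathsf C$ be the closure of the set of achievable pairs. It is convex by time sharing.

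A joint law is *admissible* if it has the form
$$P_S\,P_{V|S}\,P_U\,P_{U_1|U}\,P_{U_2|U}\,P_{X_1|UU_1S}\,P_{X_2|UU_2S}\,P_{YZ|X_1X_2S}.$$
For $\sigma\subseteq\{1,2\}$, write $U_\sigma=(U_j)_{j\in\sigma}$. For rates, write $R_\sigma=\sum_{j\in\sigma}R_j$, and similarly for $r,T,k$. Put
$$a_1=I(U_1;Y|UVU_2),\qquad a_2=I(U_2;Y|UVU_1),$$
$$a_{12}=\min\{I(U_1U_2;Y|UV),\ I(UVU_1U_2;Y)-I(V;S)\}.$$
An inequality involving $a_\sigma$ is imposed for all three nonempty $\sigma$. Finally, let $e=I(U_2;Z|SUU_1)$ and $[x]^+=\max\{x,0\}$.

### 2.2 The regions of [1]

Each region consists of the nonnegative pairs $(R_1,R_2)$ satisfying the listed inequalities for some auxiliary rates $k_1,k_2,h_1,h_2\ge0$. In [1] these rates are called $R_{11},R_{21},R_{12},R_{22}$, respectively.

**Region $\mathcal R_{11}$:**
$$R_\sigma\le a_\sigma-[I(U_\sigma;Z|SU)-k_\sigma]^+,\qquad k_1+k_2\le I(V;Y)-I(V;ZU).$$

**Region $\mathcal R_{12}$:**
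$$R_1\le\min\{a_1,k_1\},\qquad R_2\le a_2-[e-k_2]^+,$$
$$R_1+R_2\le\min\{a_{12}-[e-k_2]^+,\ a_2-e+k_1+k_2\},$$
$$k_1+k_2\le I(V;Y)-I(V;ZUU_1).$$

In the next two regions $U$ is constant, and
$$c_1=I(U_1;Y|U_2),\quad c_2=I(U_2;Y|U_1),\quad c_{12}=I(U_1U_2;Y),\quad h=H(S|U_1U_2Y).$$

**Region $\mathcal R_{21}$:**
$$R_j\le c_j-\max\{I(U_j;Z|S)-k_j,\ h_j\}\quad(j=1,2),$$
$$R_1+R_2\le c_{12}-h-[I(U_1U_2;Z|S)-H(S|Z)]^+,$$
$$k_1+k_2+h_1+h_2\le H(S|Z),\qquad h_1+h_2\ge h.$$

**Region $\mathcal R_{22}$:**
$$R_1\le\min\{k_1,\ c_1-h_1\},\qquad R_2\le c_2-\max\{e-k_2,\ h_2\},$$
$$R_1+R_2\le\min\{c_2-e+H(S|ZU_1),\ c_{12}\}-h,$$
$$k_1+k_2+h_1+h_2\le H(S|ZU_1),\qquad h_1+h_2\ge h.$$

**Region $\mathcal R_{31}$:** $\ R_1,R_2>0$ and $R_\sigma\le a_\sigma-I(U_\sigma;Z)$.

**Region $\mathcal R_{32}$:** $\ R_1=0$ and $0<R_2\le a_2-I(U_2;Z|U_1)$.

For $i=1,2,3$, the region $\mathcal R_{i3}$ is $\mathcal R_{i2}$ with the users exchanged. Theorem 2 of [1] asserts that $\mathsf C$ contains the convex hull of these nine regions over all admissible laws.

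### 2.3 The corrected theorem

Define three corrected regions.

- $\mathcal R^*_{22}$ is $\mathcal R_{22}$ with the further inequality
$$R_1+R_2\le c_{12}-e+k_2-h_1.\tag{1}$$
- $\mathcal R^*_{31}$ is given by $R_\sigma\le a_\sigma-I(U_\sigma;Z|UV)$.
- $\mathcal R^*_{32}$ is given by $R_1=0$ and $R_2\le\min\{a_2,a_{12}\}-I(U_2;Z|UVU_1)$.

Exchanging the users defines $\mathcal R^*_{23}$ and $\mathcal R^*_{33}$.

**Theorem 1.**

(a) *The set $\mathsf C$ contains the convex hull, over all admissible laws, of*
$$\mathcal R_{11},\ \mathcal R_{12},\ \mathcal R_{13},\ \mathcal R_{21},\ \mathcal R^*_{22},\ \mathcal R^*_{23},\ \mathcal R^*_{31},\ \mathcal R^*_{32},\ \mathcal R^*_{33}.$$
*It also contains the uncorrected $\mathcal R_{31}$ whenever $U$ is constant.*

(b) *Each of $\mathcal R_{22},\mathcal R_{23},\mathcal R_{31},\mathcal R_{32},\mathcal R_{33}$ contains a point outside $\mathsf C$ for some channel and some admissible law.*

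The corrections remove nothing that the schemes of [1] provide. The scheme for $\mathcal R_{22}$ in [1, §V] uses codebook rates satisfying
$$\tilde R_1\ge R_1+h_1,\qquad \tilde R_2>R_2-k_2+e,\qquad \tilde R_1+\tilde R_2\le c_{12}.$$
These already imply (1).

The regions $\mathcal R_{3i}$ are justified in [1] by setting the key rates to zero in the first scheme. That scheme keeps the constraint $a_{12}$ and pays the penalties $I(U_\sigma;Z|SU)$ or $e$. By (10) below, our penalties are no larger. When $U$ and $V$ are constant, the rate bounds in $\mathcal R^*_{3i}$ and $\mathcal R_{3i}$ coincide.

Part (a) follows from the next result.

**Theorem 2.** *Fix an admissible law, rates $R_j,r_j\ge0$ and a number $0\le\kappa\le I(V;S)$. Put $T_j=R_j+r_j$. Let $G=U$ if $\kappa>0$, and $G=(U,V)$ if $\kappa=0$. Suppose that*
$$T_\sigma\le a_\sigma,\qquad \kappa+T_1+T_2\le I(VU_1U_2;Y|U),\tag{2}$$
*and that one of the following holds.*

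**(A)** *For every $\sigma\subseteq\{1,2\}$, including the empty set,*
$$\kappa+r_\sigma\ge I(VU_\sigma;Z|G).$$

**(B)** *We have $r_1=0$ and $\kappa+T_2\le I(VU_2;Y|UU_1)$, and for $\sigma=\emptyset$ and $\sigma=\{2\}$,*
$$\kappa-R_1+r_\sigma\ge I(VU_\sigma;Z|GU_1).$$

*Then $(R_1,R_2)\in\mathsf C$.*

## 3. The entropy bound

Let $A=(A_0,\dots,A_d)$ and $Q$ be random variables such that $A_1,\dots,A_d$ are conditionally independent given $A_0$. Let $W$ be a string of $|W|$ uniform bits. Give each *layer* $i$ a *label* $W_i$, consisting of a fixed subset of the bits of $W$. Every label must contain $W_0$.

Draw a codebook $\mathcal C$, independently of $W$, as follows. For each value $w_0$, independently draw $\mathbf a_0(w_0)$ from $P_{A_0}^n$. Then, for each $i\ge1$ and each value $w_i$, independently draw $\mathbf a_i(w_i)$ from $P^n_{A_i|A_0}(\cdot\,|\mathbf a_0(w_0))$.

Send the selected codewords $\mathbf A=\mathbf a(W)$ through $P^n_{Q|A}$, and call the output $\mathbf Q$. Averaged over $\mathcal C$, the pair $(\mathbf A,\mathbf Q)$ has law $P_{AQ}^n$.

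A *pattern* is a set of the form $D=\{i:w_i=w_i'\}$ for two strings $w,w'$, possibly equal. Let $\lambda(D)$ be the number of bits that occur in at least one label of a layer in $D$.

**Lemma 3.** *The following hold, with $D$ ranging over patterns. The constants in the $O(\sqrt n)$ terms depend only on $P_{AQ}$.*

(i) $\ H(\mathbf Q|\mathcal C)\ge\min_D\{\lambda(D)+nH(Q|A_D)\}-O(\sqrt n)$.

(ii) $\ H(W|\mathbf Q,\mathcal C)\le\max_D\{|W|-\lambda(D)-nI(A;Q|A_D)\}+O(\sqrt n)$.

(iii) *Suppose $A_0$ is constant and has the empty label. Suppose also that, for a fixed $\gamma>0$, every pattern $D\ne\{0\}$ has $\lambda(D)\ge n(I(A_D;Q)+\gamma)$. Then $H(\mathbf Q|\mathcal C)\ge nH(Q)-o(1)$.*

*Proof.* By definition,
$$H(\mathbf Q|\mathcal C)=-\mathbb E\log\Big(2^{-|W|}\sum_{w'}P^n_{Q|A}(\mathbf Q|\mathbf a(w'))\Big).$$
Condition on $(W,\mathbf A,\mathbf Q)$. If $w'$ has pattern $D$ with $W$, it shares the codewords $\mathbf A_D$, and its other codewords have law $P^n_{A_{D^c}|A_D}$. Its term therefore has conditional mean $P^n_{Q|A_D}(\mathbf Q|\mathbf A_D)$. The fraction of strings $w'$ with pattern $D$ is at most $2^{-\lambda(D)}$. Jensen's inequality gives
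$$H(\mathbf Q|\mathcal C)\ge-\mathbb E\log\sum_D2^{-\lambda(D)}P^n_{Q|A_D}(\mathbf Q|\mathbf A_D).\tag{3}$$

Bound the sum by $2^{d+1}$ times its largest term. Each $-\log P^n_{Q|A_D}(\mathbf Q|\mathbf A_D)$ is a sum of $n$ bounded i.i.d. variables. It has mean $nH(Q|A_D)$ and mean absolute deviation $O(\sqrt n)$. This proves (i).

Part (ii) follows from (i) and the identity
$$H(W|\mathbf Q,\mathcal C)=|W|+nH(Q|A)-H(\mathbf Q|\mathcal C).$$

For (iii), inequality (3) gives
$$nH(Q)-H(\mathbf Q|\mathcal C)\le\mathbb E\log\Big(1+\sum_{D\ne\{0\}}2^{\xi_D}\Big),\qquad \xi_D=\log\frac{P^n_{Q|A_D}(\mathbf Q|\mathbf A_D)}{P^n_Q(\mathbf Q)}-\lambda(D).$$
Each $\xi_D$ is at most a constant times $n$. By Hoeffding's inequality, $\xi_D\le-n\gamma/2$ outside an event of exponentially small probability. So the expectation tends to zero. ∎

We will often fix some bits of the index. The lemma then applies to the remaining bits and the part of the codebook they can select.

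A first consequence is that we need neither an explicit decoder nor strong secrecy in the main construction.

**Lemma 4.** *Suppose that for every $\varepsilon>0$ there is a pair of causal encoders, of some length $m$, such that $H(M_j)\ge m(R_j-\varepsilon)$, the message $M_j$ is constant if $R_j=0$, and*
$$H(M|Y^m)+I(M;Z^m)\le m\varepsilon.$$
*Then $(R_1,R_2)\in\mathsf C$.*

*Proof.* Run the encoders repeatedly with fresh private randomness. This creates a memoryless multiple access channel without state, with inputs $M_1,M_2$ and outputs $\bar Y=Y^m$ and $\bar Z=Z^m$.

Ignore any user with $R_j=0$, and take $5\varepsilon$ smaller than the remaining rates. For each nonempty set $\sigma$ of remaining users,
$$I(M_\sigma;\bar Y|M_{\sigma^c})\ge\sum_{j\in\sigma}H(M_j)-m\varepsilon,\qquad I(M_\sigma;\bar Z)\le m\varepsilon.$$
Give user $j$ a random codebook of length $t$ for this channel, with i.i.d. uniform letters. Index it by $\lfloor tm(R_j-5\varepsilon)\rfloor$ message bits and $\lfloor2tm\varepsilon\rfloor$ private random bits. Its total rate is at most $H(M_j)-2m\varepsilon$. By the multiple access coding theorem, the mean error probability tends to zero as $t\to\infty$.

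For each value of the new messages, Lemma 3(iii) applies to the private bits, with $Q=\bar Z$ and $\gamma=m\varepsilon/2$. So the mean leakage is at most
$$tH(\bar Z)-H(\bar Z^t\mid\text{messages},\text{codebooks})=o(1).$$
Choose codebooks for which error probability plus leakage is at most its mean. Pad with fixed inputs to handle lengths not divisible by $m$. Finally let $\varepsilon\to0$. ∎

## 4. Proof of Theorem 2

Fix $\delta>0$ and an integer $B$, and put $\rho=I(V;S)+\delta$. We use $B$ blocks of length $n$. All asymptotic notation refers to $n\to\infty$ with $B$ and $\delta$ fixed. A string of *rate* $x$ has $\lfloor nx\rfloor$ bits.

### The code

The senders maintain state descriptions $N(0),\dots,N(B)$ of rate $\rho$. Each is split as $N(b)=(J(b),K(b))$, where $K(b)$ has rate $\kappa$.

Within block $b$, write $N=(J,K)$ for $N(b-1)$ and $N'=(J',K')$ for $N(b)$. In this block sender $j$ has a fresh message $M_j$ of rate $R_j$ and a fresh private uniform string $L_j$ of rate $r_j$.

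In case (B), the condition for $\sigma=\emptyset$ gives $R_1\le\kappa$. In that case let $F$ be the bitwise sum of $M_1$ and the first $\lfloor nR_1\rfloor$ bits of $K$.

Draw one codebook $\mathcal C$ as in Section 3, with $A_0=U$ and the following labels. It is used in every block.

| Layer | Label |
|---|---|
| $U$ | $J$ |
| $V$ | $J,K,N'$ |
| $U_2$ | $J,K,M_2,L_2$ |
| $U_1$ in case (A) | $J,K,M_1,L_1$ |
| $U_1$ in case (B) | $J,F$ |

Sender $j$ draws its inputs letter by letter from $P_{X_j|UU_jS}$. This is causal, because the labels of $U$ and $U_j$ do not involve $N'$.

At the end of the block, both senders know its state sequence $\mathbf S$. The next description $N'$ is then drawn with probability proportional to
$$P^n_{S|V}(\mathbf S|\mathbf v(N,N')),$$
or uniformly if all these numbers vanish. The first description $N(0)$ is uniform.

For now, the senders make these draws with shared randomness $\Omega$. It consists of $N(0)$ and, for each block, a table holding an independent sample of $N'$ for every possible value of $(N,\mathbf S)$. We remove $\Omega$ in Step 5. Call this the *real system*.

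In the *ideal system*, the strings $N(0),\dots,N(B)$ are uniform and independent of each other, of $\mathcal C$, and of the messages and private strings. The states in each block are drawn from $P^n_{S|V}(\cdot\,|\mathbf v(N,N'))$. Inputs and outputs are generated as before.

Since $P_{S|UVU_1U_2}=P_{S|V}$, each ideal block is exactly the experiment of Lemma 3, with $Q$ equal to $S$, $Y$ or $Z$. All information quantities in Steps 1–4 refer to the ideal system.

### Step 1. The two systems are close

Fix $N$ and apply Lemma 3(iii) to the single layer $V$, with index $N'$ and output $S$. Since $\rho>I(V;S)$,
$$nH(S)-H(\mathbf S|N,\mathcal C)=o(1).$$
The left side is the mean relative entropy of the law of $\mathbf S$ given $(N,\mathcal C)$ with respect to $P_S^n$.

By Bayes' rule, both systems draw $N'$ from $(N,\mathbf S,\mathcal C)$ in the same way. They also generate messages, inputs and outputs in the same way. By the chain rule, the relative entropy of the ideal system with respect to the real one, omitting $\Omega$, is $B\cdot o(1)$. By Pinsker's inequality, their total variation distance tends to zero.

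The same estimate shows that $N'$ is nearly determined by $N$ and the states:
$$H(N'|N,\mathbf S,\mathcal C)\le n\rho+nH(S|V)-H(\mathbf S|N,\mathcal C)\le n\delta+o(1).\tag{4}$$

### Step 2. The receiver, in one block

Fix $N'$. Apply Lemma 3(ii) with $Q=Y$ and $W=(J,K,M_1,L_1,M_2,L_2)$. In case (B), use $F$ in place of $M_1$, which is a bijective change of index. Every pattern appears in this table.

| Pattern $D$ | Rate of the bits outside its labels | $I(A;Y\mid A_D)$ |
|---|---|---|
| $\emptyset$ | $\rho+T_1+T_2$ | $I(UVU_1U_2;Y)$ |
| $U$ | $\kappa+T_1+T_2$ | $I(VU_1U_2;Y\mid U)$ |
| $U,V,U_{\sigma^c}$, for $\sigma\subseteq\{1,2\}$ | $T_\sigma$ | $I(U_\sigma;Y\mid UVU_{\sigma^c})$ |
| $U,U_1$, in case (B) only | $\kappa+T_2$ | $I(VU_2;Y\mid UU_1)$ |

By the hypotheses of the theorem, the middle entry exceeds the last by at most $\delta$ in every row. Hence
$$H(N,M|N',\mathbf Y,\mathcal C)\le n\delta+o(n).\tag{5}$$

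### Step 3. The eavesdropper, in one block

We claim that
$$I(M,K';\mathbf Z|J,J',\mathcal C)=o(n).\tag{6}$$

*Case (A).* The strings $J,J'$ determine the labels of the layers in $G$, because $K$ and $K'$ are empty when $\kappa=0$. Thus
$$H(\mathbf Z|J,J',\mathcal C)\le nH(Z|G).$$
Now fix $(J,N',M)$, which leaves the index $(K,L_1,L_2)$. The possible patterns are:

- $(U,V,U_\sigma)$, with $\lambda=n(\kappa+r_\sigma)+O(1)$;
- $U$ alone, with $\lambda=0$. This can occur only when $\kappa>0$, so that $G=U$.

By (A), we have $\kappa+r_\sigma+H(Z|UVU_\sigma)\ge H(Z|G)$. Lemma 3(i) therefore gives
$$H(\mathbf Z|J,N',M,\mathcal C)\ge nH(Z|G)-o(n).$$
Subtracting proves (6).

*Case (B).* The string $F$ is independent of $(M,J,N',\mathcal C)$, so conditioning on $F$ can only increase the left side of (6). Since $(J,F)$ is the label of $U_1$,
$$H(\mathbf Z|F,J,J',\mathcal C)\le nH(Z|GU_1).$$
Fixing $(F,J,N',M)$ fixes the first $\lfloor nR_1\rfloor$ bits of $K$. The other bits of $K$, together with $L_2$, remain uniform. The possible patterns are:

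- $(U,U_1,V,U_\sigma)$ for $\sigma\subseteq\{2\}$, with $\lambda=n(\kappa-R_1+r_\sigma)+O(1)$;
- $(U,U_1)$, with $\lambda=0$. Again this can occur only when $G=U$.

By (B) and Lemma 3(i),
$$H(\mathbf Z|F,J,N',M,\mathcal C)\ge nH(Z|GU_1)-o(n).$$
Subtracting proves (6).

### Step 4. Adding the blocks

Underlined letters collect all the blocks. From here on, every information quantity is conditioned on $\mathcal C$.

The chain rule and (4) give
$$H(\underline N|\underline S)\le H(N(0))+\sum_bH\big(N(b)\mid N(b-1),\mathbf S(b)\big)\le n\rho+Bn\delta+o(n).\tag{7}$$
The chain rule in reverse order and (5) give
$$H(\underline M|\underline Y)\le H(N(B))+\sum_bH\big(N(b-1),M(b)\mid N(b),\mathbf Y(b)\big)\le n\rho+Bn\delta+o(n).\tag{8}$$
Since $\underline M$ is independent of $\underline J$, the chain rule in reverse order and (6) give
$$\begin{aligned}
I(\underline M;\underline Z)\le I(\underline M;\underline Z|\underline J)
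&\le\sum_bI\big(\underline M,K(b),\mathbf Z(b+1),\dots,\mathbf Z(B);\ \mathbf Z(b)\mid\underline J\big)\\
&=\sum_bI\big(M(b),K(b);\ \mathbf Z(b)\mid J(b-1),J(b)\big)=o(n).
\end{aligned}\tag{9}$$
To see that the two sums are equal, note that $\mathbf Z(b)$ is a function of $(J(b-1),N(b),M(b))$ and three further items: $K(b-1)$, the private strings of block $b$, and the noise of block $b$. These three items are jointly independent of $\underline J$, $\underline M$, $K(b)$ and all later outputs.

### Step 5. Removing the shared randomness

The codebook has the same law in both systems, and the other variables in (7)–(9) take $2^{O(n)}$ values. Apply the continuity bound for entropy to each codebook and average. By Step 1, the final bounds in (7)–(9) also hold in the real system.

In the real system, given $\mathcal C$, the variable $\Omega$ is independent of $\underline S$. Moreover,
$$\Omega-(\underline N,\underline S)-(\underline M,\underline Z)$$
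is a Markov chain. Hence
$$I(\Omega;\underline M,\underline Z)\le I(\Omega;\underline N|\underline S)\le H(\underline N|\underline S).$$
Also $I(\underline M;\underline Z|\Omega)\le I(\underline M;\underline Z)+I(\Omega;\underline M,\underline Z)$. Therefore
$$H(\underline M|\underline Y,\Omega)+I(\underline M;\underline Z|\Omega)\le2n\rho+2Bn\delta+o(n).$$

Fix a value of $(\mathcal C,\Omega)$ that does at least as well as this average. This does not change the law of the messages, the states or the private randomness. Both senders now compute the descriptions from past states by the same deterministic rule, so they are valid causal encoders of length $m=Bn$.

Per channel use, the last bound is $2\rho/B+2\delta+o(1)$. Take $\delta$ small, then $B$ large, then $n$ large. Lemma 4 completes the proof. ∎

## 5. Proof of Theorem 1(a)

By convexity and symmetry, it suffices to treat the regions with second index 1 or 2. We first record three facts.

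First, $(S,V)$ is independent of $(U,U_1,U_2)$, and $V$ depends on the other variables only through $S$. Hence
$$e_\sigma:=I(U_\sigma;Z|UV)\le I(U_\sigma;Z|SU),\qquad I(U_2;Z|UVU_1)\le e.\tag{10}$$
For example, $e_\sigma\le I(U_\sigma;ZS|UV)=I(U_\sigma;Z|SU)$. The same properties show that $I(V;Y)$ is at most each of $I(V;S)$, $I(V;Y|U)$ and $I(V;Y|UU_1)$.

Second, the last inequality in (2) follows from $T_1+T_2\le a_{12}$ if either $\kappa\le I(V;Y)$ or $U$ is constant. Use the first term of $a_{12}$ in the former case and the second term in the latter. Every choice below is of one of these two kinds.

Third, if $U$ is constant and $V=S$, then
$$a_j\ge c_j,\qquad a_{12}=c_{12}-h,\qquad I(VU_2;Y|U_1)=H(S)-h+c_2.\tag{11}$$

### Regions obtained from (A)

Put $g=\kappa-I(V;Z|G)$. We claim that suitable $r_1,r_2$ exist whenever
$$g\ge0,\qquad R_\sigma\le a_\sigma-[e_\sigma-g]^+.\tag{12}$$
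Let $\ell_\sigma=[e_\sigma-g]^+$ and $u_\sigma=a_\sigma-R_\sigma$. We need $\ell_\sigma\le r_\sigma\le u_\sigma$ for nonempty $\sigma$.

Since $U_1$ and $U_2$ are independent given $(U,V)$, we have $e_1+e_2\le e_{12}$ and $a_{12}\le a_1+a_2$. So
$$\ell_1+\ell_2\le\ell_{12}\le u_{12}\le u_1+u_2.$$
We can therefore choose $r_j\in[\ell_j,u_j]$ with $r_1+r_2=\ell_{12}$. It remains to check (12) for each region.

- **$\mathcal R_{11}$.** Take $\kappa=I(V;Y)$. Then $g\ge I(V;Y)-I(V;ZU)\ge k_1+k_2$, and (10) gives (12).
- **$\mathcal R_{21}$.** Take $V=S$ and $\kappa=H(S)$. Then $g=H(S|Z)\ge k_j$, and (11) gives (12).
- **$\mathcal R^*_{31}$.** Take $\kappa=0$. Then $g=0$, and (12) is the definition of the region.
- **$\mathcal R_{31}$ with $U$ constant.** Take $\kappa=I(V;S)$. By data processing, $g\ge0$ and $e_\sigma-g\le I(VU_\sigma;Z)-I(V;S)\le I(U_\sigma;Z)$.

### Regions obtained from (B)

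Put $r_1=0$ and $g=\kappa-R_1-I(V;Z|GU_1)$. The conditions on $Z$ in (B) read
$$g\ge0,\qquad g+r_2\ge I(U_2;Z|UVU_1).\tag{13}$$

**$\mathcal R_{12}$.** Take $\kappa=I(V;Y)$ and $r_2=[e-k_2]^+$. Since $R_1\le k_1$, we have $g\ge k_2$, so (10) gives (13). The inequalities of the region give $T_\sigma\le a_\sigma$. Finally,
$$\kappa+T_2\le I(V;Y|UU_1)+a_2=I(VU_2;Y|UU_1).$$

**$\mathcal R^*_{32}$.** Take $\kappa=0$ and $r_2=I(U_2;Z|UVU_1)$. Then $g=0$ and (13) holds. The region gives $T_\sigma\le a_\sigma$, and the last display holds again.

**$\mathcal R^*_{22}$.** Lower $h_1,h_2$ until $h_1+h_2=h$, which preserves all the inequalities. Take
$$V=S,\qquad \kappa=H(S)-h_1,\qquad r_2=[e-k_2-h_2]^+.$$
Then $g\ge H(S|ZU_1)-h_1-R_1\ge k_2+h_2$, which gives (13). Next, $T_1\le c_1$ and
$$T_2+h_2=R_2+\max\{e-k_2,\ h_2\}\le c_2.$$
So $T_2\le c_2$ and $\kappa+T_2\le H(S)-h+c_2$. Finally, (1) and the original sum bound give
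$$T_1+T_2+h=R_1+R_2+\max\{e-k_2+h_1,\ h\}\le c_{12}.$$
By (11), these imply the remaining hypotheses of Theorem 2. ∎

## 6. Proof of Theorem 1(b)

### The regions $\mathcal R_{31},\mathcal R_{32},\mathcal R_{33}$

Take binary inputs, a constant state and $Y=Z=(X_1,X_2)$. The eavesdropper sees what the receiver sees, so $\mathsf C=\{(0,0)\}$ by Fano's inequality.

Let $V$ be constant and $U=(U',U'')$, where $U',U'',U_1,U_2$ are independent uniform bits. Put
$$X_1=U_1\oplus U',\qquad X_2=U_2\oplus U''.$$
Then $a_1=a_2=1$ and $a_{12}=2$, while $Z$ is independent of $(U_1,U_2)$. The three regions contain $(1,1)$, $(0,1)$ and $(1,0)$, respectively.

Two further examples explain the other parts of the correction.

*Conditioning on $U$ alone, as in [2], is not enough.* Let $V=S=(S',S'')$ be two further uniform bits. Put $X_1=(U_1\oplus S',U)$, $X_2=U_2\oplus S''$ and $Y=Z=(X_1,X_2)$. Again $a_1=a_2=1$ and $a_{12}=2$. Now $I(U_1U_2;Z|U)=0$, yet $\mathsf C=\{(0,0)\}$.

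*The term $a_{12}$ is needed in $\mathcal R^*_{32}$.* Let $Z$ be constant and $S$ a uniform bit. Let $Y$ equal the binary input $X_2$ when $S=0$, and a fresh uniform bit otherwise. With $V=S$ and $U_2=X_2$ uniform, and $U,U_1$ constant, we get $a_2=1/2$. But given the messages and past outputs, each value of the next output has probability at least $1/4$. Every achievable rate is therefore at most $1-H(\tfrac14,\tfrac34)<0.19$.

### The regions $\mathcal R_{22},\mathcal R_{23}$

Take binary inputs and a uniform binary state. Let
$$Y=(X_1+X_2,\ S),\qquad Z=(X_1,\ \tilde X_2).$$
The sum is over the integers, and $\tilde X_2$ is $X_2$ erased independently with probability $1/2$.

With $U_j=X_j$ uniform,
$$c_1=c_2=1,\qquad c_{12}=\tfrac32,\qquad e=\tfrac12,\qquad h=0,\qquad H(S|ZU_1)=1.$$
Taking $k_1=1$ and $k_2=h_1=h_2=0$ shows that $(1,\tfrac12)\in\mathcal R_{22}$.

Now take any achievable pair and a sequence of codes for it. Bold letters denote whole sequences of length $n$, and $\lesssim$ omits $o(n)$ terms. Given $\mathbf S$, the pairs $(M_1,\mathbf X_1)$ and $(M_2,\mathbf X_2)$ are independent. Fano's inequality and data processing give $nR_1\lesssim I(M_1;\mathbf X_1|\mathbf S)$. Consequently,
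$$nR_1\lesssim H(\mathbf X_1|\mathbf S),\qquad H(\mathbf X_1|\mathbf Y)\lesssim H(\mathbf X_1|M_1,\mathbf S)\lesssim n(1-R_1).$$
We also have
$$H(\mathbf X_1|\mathbf S)+H(\mathbf X_2|\mathbf S)=H(\mathbf X_1,\mathbf X_2|\mathbf S)=H(\mathbf Y|\mathbf S)+H(\mathbf X_1|\mathbf Y).$$
Since $H(\mathbf Y|\mathbf S)\le n\log3$, it follows that
$$H(\mathbf X_2|\mathbf S)\lesssim n(1+\log3-2R_1).\tag{14}$$

The erasures are independent of the inputs and states, so
$$H(\mathbf X_2|\mathbf Z,\mathbf S)\le\sum_iH(X_{2,i}|X_2^{i-1},\tilde X_{2,i},\mathbf S)=\tfrac12H(\mathbf X_2|\mathbf S).$$
Secrecy and reliability then give
$$n(R_1+R_2)\lesssim H(M|\mathbf Z)\lesssim H(\mathbf Y|\mathbf Z)=H(\mathbf S,\mathbf X_2|\mathbf Z)\le n+\tfrac12H(\mathbf X_2|\mathbf S).$$
Together with (14), this shows that every point of $\mathsf C$ satisfies
$$2R_1+R_2\le\tfrac12(3+\log3)<2.3.$$
The point $(1,\tfrac12)$ has $2R_1+R_2=2.5$, so it lies outside $\mathsf C$. Exchanging the users gives the counterexample for $\mathcal R_{23}$. ∎

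## References

1. Y. Chen, T. Oechtering, M. Skoglund and Y. Luo, "On strong secrecy for multiple access channels with states and causal CSI," arXiv:2306.14323, 2023.
2. Y. Chen, T. Oechtering, M. Skoglund and Y. Luo, "On strong secrecy for multiple access channel with states and causal CSI," *Proc. IEEE ISIT*, 2023; arXiv:2305.01393.
3. Y.-K. Chia and A. El Gamal, "Wiretap channel with causal state information," *IEEE Trans. Inf. Theory* 58, 2012.
4. T. S. Han and M. Sasaki, "Wiretap channels with causal state information: strong secrecy," *IEEE Trans. Inf. Theory* 65, 2019.
5. T. S. Han and M. Sasaki, "Wiretap channels with causal and non-causal state information: revisited," *IEEE Trans. Inf. Theory* 67, 2021.
6. A. Lapidoth and Y. Steinberg, "The multiple-access channel with causal side information: common state," *IEEE Trans. Inf. Theory* 59, 2013.
7. A. Lapidoth and B. Ni, "Rates and nearly-lossless state over a multi-access channel with causal state information," arXiv:2610.41860, 2026.
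8. S. H. Lim, Y.-H. Kim, A. El Gamal and S.-Y. Chung, "Noisy network coding," *IEEE Trans. Inf. Theory* 57, 2011.
9. M. Li, O. Simeone and A. Yener, "Multiple access channels with states causally known at transmitters," *IEEE Trans. Inf. Theory* 59, 2013.
10. A. Zaidi, P. Piantanida and S. Shamai, "Wyner–Ziv type versus noisy network coding for a state-dependent MAC," arXiv:1202.1209, 2012.
11. E. C. Song, P. Cuff and H. V. Poor, "The likelihood encoder for lossy compression," *IEEE Trans. Inf. Theory* 62, 2016.
12. Z. Goldfeld, P. Cuff and H. Permuter, "Wiretap channels with random states non-causally available at the encoder," *IEEE Trans. Inf. Theory* 66, 2020.
13. J. Hou and G. Kramer, "Effective secrecy: reliability, confusion and stealth," *Proc. IEEE ISIT*, 2014.
14. B. Bandemer, A. El Gamal and Y.-H. Kim, "Optimal achievable rates for interference networks with random codes," *IEEE Trans. Inf. Theory* 61, 2015.
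15. U. Maurer and S. Wolf, "Information-theoretic key agreement: from weak to strong secrecy for free," *Proc. EUROCRYPT*, 2000.
16. M. H. Yassaee and M. R. Aref, "Multiple access wiretap channels with strong secrecy," *Proc. IEEE ITW*, 2010.
17. A. El Gamal and Y.-H. Kim, *Network Information Theory*, Cambridge University Press, 2011.
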